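\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\wt}{wt}

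\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Prescribed Iwasawa modules]
{Iwasawa modules with prescribed actions of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozaki asked which torsion modules over the Iwasawa algebra occur as the unramified Iwasawa module of a $\Z_p$-extension of a number field, and he showed that all finite modules do.
For odd $p$, we solve this problem for the finitely generated modules on which the Galois group acts through a finite quotient: all of them occur.
In particular, every $p$-adic integral representation of a cyclic $p$-group is an Iwasawa module.
Finitely many base fields suffice once the order of the action and the number of generators are bounded.
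\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a prime number, $\Gamma$ a profinite group isomorphic to $\Z_p$, and $\Lambda = \Z_p[[\Gamma]]$.
For a $\Z_p$-extension $K_\infty/K$ of a number field, let $X(K_\infty)$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $K_\infty$.
By a theorem of Iwasawa \cite{Iwa73}, it is a finitely generated torsion module over $\Z_p[[\Gal(K_\infty/K)]]$.
We say that $K_\infty/K$ \emph{realizes} a $\Lambda$-module $M$ if $X(K_\infty) \simeq M$ under some identification $\Gal(K_\infty/K) \simeq \Gamma$.

Ozaki \cite{Oza04} asked whether every finitely generated torsion $\Lambda$-module can be realized.
He proved this for finite modules, and for odd $p$ he also obtained every value of the $\mu$-invariant.
Fujii--Ohgi--Ozaki \cite{FOO06} obtained every value of the $\lambda$-invariant for $p = 2, 3, 5$.
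The $\lambda$-invariant is only the rank of the module, and it is a different matter to prescribe the action of $\Gamma$.
To our knowledge, the question has been open even for the lattices on which $\Gamma$ acts through its quotient of order $p$.

In this paper we answer the question, for odd $p$, whenever $\Gamma$ acts through a finite quotient.

\subsection{Main result}\label{ss:main}

\begin{thm}\label{thm:main}
Let $p$ be an odd prime number and $M$ a finitely generated $\Lambda$-module.
Then the two conditions below are equivalent.
\begin{itemize}
\item[(i)]
An open subgroup of $\Gamma$ acts trivially on $M$.
\item[(ii)]
$M$ is realized by a $\Z_p$-extension $K_\infty/K$ such that $X(K_\infty)$ is generated by the decomposition groups of the primes of $K_\infty$ that are ramified over $K$.
\end{itemize}
Moreover, given $n$ and $d$, there is a finite set of number fields from which $K$ can be chosen for every $M$ that is generated by $d$ elements and fixed by $\Gamma^{p^n}$.
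\end{thm}

The content of the theorem is (i) $\Rightarrow$ (ii).
It realizes $M$ up to isomorphism, not only up to pseudo-isomorphism.
Condition (i) holds for all finite modules and for all $\Z_p[\Gamma/\Gamma^{p^n}]$-lattices; when $n \geq 3$, there are infinitely many indecomposable lattices of this kind \cite{HR63}.
Direct sums of the lattices $\Z_p[\mu_{p^i}]$ give the following.

\begin{cor}\label{cor:char}
Let $p$ be odd and let $f$ be any product of the cyclotomic polynomials $\Phi_{p^i}$ $(i \geq 0)$, repetitions being allowed.
Then there is a $\Z_p$-extension $K_\infty/K$ such that $X(K_\infty)$ is $\Z_p$-free of finite rank and a generator of $\Gal(K_\infty/K)$ acts on it with characteristic polynomial $f$.
\end{cor}

For the trivial action, the proof shows that one base field is enough.

\begin{cor}\label{cor:fixed}
Let $p$ be odd and $d \geq 1$.
There is a number field $L$ with the following property.
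For every $\Z_p$-module $M$ generated by $d$ elements, $L$ has a $\Z_p$-extension whose $m$-th layer has $p$-class group isomorphic to $M/p^m M$ for all $m \geq 0$.
\end{cor}

\begin{rem}\label{rem:limits}
Theorem \ref{thm:main} does not answer Ozaki's question in full.
It says nothing about $p = 2$, about modules with positive $\mu$-invariant, or about modules $M$ such that $\Gamma$ acts on $\Q_p \otimes_{\Z_p} M$ with infinite image.
Also, Ozaki's finite modules come from cyclotomic $\Z_p$-extensions, whereas we rely on the freedom to choose among all $\Z_p$-extensions of a totally complex field.
\end{rem}

\subsection{Idea of proof}\label{ss:idea}

We construct one cyclic extension $L/K$ of degree $p^n$ and then vary the $\Z_p$-extension $K_\infty/K$, or equivalently a $\Z_p$-valued character $\chi$ of $K$.
Genus theory presents the coinvariants of $X(LK_\infty)$ as the cokernel of a regulator map, which evaluates the local components of $\chi$ on the units of $L$.
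This description is classical; see Greenberg \cite{Gre73b} and Gross \cite{Gro81} for the cyclotomic case, and Carroll--Kisilevsky \cite{CK81} and Kisilevsky \cite{Kis83} for other $\Z_p$-extensions.
The study of all $\Z_p$-extensions of a fixed field goes back to Greenberg \cite{Gre73a}.

The regulator map is linear in $\chi$, so one would like to prescribe it by solving linear equations.
The obstacle is that $\chi$ has only about as many parameters as $K$ has independent units, so there are far too many equations.
We get around it in three steps.
\begin{itemize}
\item[(1)]
We let $\chi$ be totally ramified at a large set $\Sigma$ of $p$-adic primes of degree one.
There the regulator map is independent of $\chi$ up to unit factors.
So only the units that are locally trivial at $\Sigma$ matter, and we arrange that they have small rank.
\item[(2)]
Modulo $p$-th powers, we obtain these units from generators of primes that ramify in a tame extension of degree $p$.
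Their behavior at the other $p$-adic primes can then be prescribed.
\item[(3)]
We find a solution of the linear equations that is indeed totally ramified at every prime in $\Sigma$.
This follows from a lower bound for the minimum distance of a linear code formed by units.
\end{itemize}
In step (2) we follow Gras--Munnier \cite{GM98}, Ozaki \cite{Oza04}, \cite{Oza11}, and Hajir--Maire--Ramakrishna \cite{HMR24} in controlling tame $p$-extensions through Kummer extensions of units, and we use a matrix of R\'edei type.

\subsection{Organization of this paper}

We collect notation and two general lemmas in \S \ref{sec:pre}.
In \S \ref{sec:red}, we deduce the main result from Theorem \ref{thm:reg}, a statement about regulator maps.
The number fields required by that theorem are constructed in \S \ref{sec:fields}, and the character in \S \ref{sec:char}.

\section{Characters and units}\label{sec:pre}

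From now on $p$ is odd.

\subsection{Notation}

For a ring $R$ and a finite set $T$, let $R[T]$ be the free $R$-module on $T$.
The degree of an element is the sum of its coefficients, and $R[T]^0$ is the submodule of degree zero.
For a multiplicative abelian group $G$, we write $G/p = G/G^p$, and $\wh{G}$ for the pro-$p$ completion; both are written additively.
We often use the fact that a $p$-group acting on a nonzero finite $\F_p$-vector space fixes a nonzero vector.

Let $F$ be a number field with class number $h_F$, and let $T$ be a finite set of finite primes of $F$.
We put
\[
V_T(F) = \{ x \in F^\times/p \mid \ord_v(x) \equiv 0 \bmod p \text{ for all } v \notin T \}
\]
and $V(F) = V_\emptyset(F)$.
If $p \nmid h_F$, then $V_T(F) = \cO_{F,T}^\times/p$, where $\cO_{F,T}^\times$ is the group of $T$-units.
For a finite extension $F'/F$, the set of primes of $F'$ above $T$ is denoted by $T_{F'}$, or by $T$ in subscripts.

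A \emph{character} of $F$ is a continuous homomorphism $\chi$ from the id\`ele class group to $\Z/p^m\Z$ or $\Z_p$.
We also view it as a Galois character.
Its local components $\chi_v$ satisfy the product formula $\sum_v \chi_v(x) = 0$ for $x \in F^\times$.
If $\chi$ is unramified at $v$, then $\chi(v)$ denotes the value of $\chi_v$ at a uniformizer.
The character $\chi \circ \Nm_{F'/F}$ of $F'$ is again denoted by $\chi$.

We use class field theory in the following form.
Suppose that $p \nmid h_F$, and let $T$, $T'$ be disjoint finite sets of finite primes.
Then the maximal abelian pro-$p$ extension of $F$ unramified outside $T \cup T'$ has Galois group
\begin{equation}\label{eq:CFT}
\Big( \prod_{v \in T} \wh{F_v^\times} \times \prod_{v \in T'} \wh{\cO_v^\times} \Big) \Big/ \big(\text{image of } \Z_p \otimes \cO_{F,T}^\times\big).
\end{equation}

\subsection{An imaginary quadratic field}

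Put $k = \Q(\sqrt{1-4p})$ and $\varpi = (1 + \sqrt{1-4p})/2$.
We have $\varpi + \ol{\varpi} = 1$ and $\varpi \ol{\varpi} = p$, so $p$ splits in $k$ into $\fp = (\varpi)$ and $\ol{\fp} = (\ol{\varpi})$.

\begin{lem}\label{lem:k}
We have $p \nmid h_k$, and $\varpi$ is not a $p$-th power in $k_{\ol{\fp}} = \Q_p$.
\end{lem}

\begin{proof}
Put $A = \sqrt{(4p-1)/3}$.
A reduced quadratic form whose discriminant is that of $k$ has leading coefficient $a \leq A$, and for each $a$ there are at most $a$ choices of the middle coefficient.
Hence $h_k \leq A(A+1)/2 < p$.
In $k_{\ol{\fp}}$ we have $\varpi = 1 - \ol{\varpi} \in 1 + p\Z_p^\times$, which gives the second claim.
\end{proof}

Let $\kappa$ be an $\F_p$-valued character of $\Q$ that cuts out the subfield of $\Q(\mu_{p^2})$ of degree $p$.
By \eqref{eq:CFT}, its restriction to $k$ decomposes as
\[
\kappa = \xi + \ol{\xi},
\]
where $\xi$ is ramified exactly at $\fp$ and $\ol{\xi}$ exactly at $\ol{\fp}$.

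\begin{defn}
A finite extension $F$ of $k$ is \emph{admissible} if $\fp$ is unramified and $\ol{\fp}$ splits completely in $F$.
We write $S_F$ and $\ol{S}_F$ for the sets of primes above $\fp$ and $\ol{\fp}$, respectively.
For $T$ disjoint from $\ol{S}_F$, we define
\[
\ell_F : V_T(F) \to \F_p[\ol{S}_F], \qquad x \mapsto \sum_{v \in \ol{S}_F} \ol{\xi}_v(x) [v].
\]
Its kernel is denoted by $W_T(F)$, or by $W(F)$ if $T$ is empty.
\end{defn}

Since $F_v = \Q_p$ for $v \in \ol{S}_F$, the space $W_T(F)$ consists of the elements of $V_T(F)$ that are $p$-th powers at every prime in $\ol{S}_F$.
An admissible field $F$ has unit rank $[F:k] - 1 = \# \ol{S}_F - 1$.
Neither $F$ nor any of its $p$-adic completions contains $\mu_p$.

\subsection{Two lemmas}

\begin{lem}\label{lem:descent}
Let $F'/F$ be a cyclic $p$-extension of fields of characteristic zero with group $G = \langle \sigma \rangle$, and suppose that $\mu_p \not\subset F'$.
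\begin{itemize}
\item[(1)]
The map $F^\times/p \to (F'^\times/p)^G$ is bijective.
In particular, for number fields we have $V_T(F')^G = V_{T \cup Q}(F)$, where $Q$ is the set of ramified primes.
\item[(2)]
If $\# G = p$ and the class of $x \in F^\times$ lies in $(\sigma - 1)(F'^\times/p)$, then $x$ is a norm from $F'$.
\end{itemize}
\end{lem}

\begin{proof}
The $p$-th power map on $F'^\times$ is injective, so (1) follows from Hilbert's Theorem 90.
For (2), write $x = \sigma(y) y^{-1} z^p$.
Taking norms gives $x^p = \Nm(z)^p$, hence $x = \Nm(z)$.
\end{proof}

We use (1) to regard $F^\times/p$ as a subspace of $F'^\times/p$, both globally and at $p$-adic primes.

\begin{lem}\label{lem:Cheb}
Let $F$ be admissible, $m \geq 1$, and $\psi: \cO_{F,T}^\times \to \Z/p^m\Z$ a homomorphism.
Let $\Omega/F$ be a finite abelian $p$-extension and let $\tau \in \Gal(\Omega/F)$ be trivial on $\Omega \cap F(\mu_{p^m})$.
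Then there are infinitely many primes $q$ of $F$ of degree one such that the Frobenius of $q$ in $\Omega/F$ is $\tau$ and $\psi$ is induced by a surjection $(\cO_F/q)^\times \to \Z/p^m\Z$.
\end{lem}

\begin{proof}
Put $F' = F(\mu_{p^m})$.
As $p$ is unramified in $F$, some $\iota \in \Gal(F'/F)$ acts on $\mu_{p^m}$ by inversion.
Hence $H^1(F'/F, \mu_{p^m}) = 0$.
If $F''$ is obtained from $F'$ by adjoining the $p^m$-th roots of all $T$-units of $F$, it follows that
\[
\Gal(F''/F') \simeq \Hom(\cO_{F,T}^\times, \mu_{p^m}).
\]
Now $\iota$ acts on this group by inversion and on $\Gal(\Omega F'/F')$ trivially, so $F'' \cap \Omega F' = F'$.
Fix a generator $\zeta$ of $\mu_{p^m}$.
Then some element of $\Gal(\Omega F''/F')$ restricts to $\zeta^{\psi}$ on $F''$ and to $\tau$ on $\Omega$.
By the Chebotarev density theorem, it is a Frobenius element for infinitely many primes $q$ of $F$ of degree one.
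These split completely in $F'$, and the $p^m$-th power residue symbol is the required surjection.
\end{proof}

Note that the condition on $\tau$ is empty when $m = 1$.

\section{Reduction to a problem on regulator maps}\label{sec:red}

\subsection{Statement}

Let $L/K$ be a cyclic $p$-extension of admissible fields with group $\Delta$, and let $\Sigma$ be a subset of $\ol{S}_K$.
For $F = K$ or $F = L$, we put
\[
\cU(F) = \Ker \Big( \Z_p \otimes \cO_{F,S}^\times \to \prod_{v \in \Sigma_F} \wh{\cO_v^\times} \Big),
\qquad
\cU_0(F) = \cU(F) \cap (\Z_p \otimes \cO_F^\times).
\]
A $\Z_p$-valued character $\chi$ of $K$ defines the regulator map
\[
R_F : \cU(F) \to \Z_p[S_F], \qquad x \mapsto \sum_{v \in S_F} \chi_v(x) [v].
\]
The map $R_L$ is $\Delta$-equivariant.
Its composite with the projection $\Z_p[S_L] \to \Z_p[S_K]$ is $R_K \circ \Nm_{L/K}$.

\begin{thm}\label{thm:reg}
Let $n \geq 1$ and let $t$ be a power of $p$.
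There are $L/K$ and $\Sigma$ as above, with $\# \Delta = p^n$ and $\# S_K = t$, that satisfy the following.
\begin{itemize}
\item[(1)]
We have $p \nmid h_L$, and all $p$-adic primes of $K$ split completely in $L$.
\item[(2)]
The map $\Z_p \otimes \cO_L^\times \to \prod_{w \in \Sigma_L} \wh{\cO_w^\times}$ is surjective.
\item[(3)]
For every $\Z_p[\Delta]$-submodule $\cN$ of $\Z_p[S_L]^0$, there is a $\Z_p$-valued character $\chi$ of $K$, unramified outside $S_K \cup \Sigma$, such that $\chi_v(\cO_v^\times) = \Z_p$ for all $v \in S_K \cup \Sigma$ and
\[
R_L(\cU_0(L)) = \cN, \qquad R_K(\Nm_{L/K} \cU(L)) = \Z_p[S_K]^0.
\]
\end{itemize}
\end{thm}

This theorem will be proved in \S \S \ref{sec:fields}--\ref{sec:char}.

\subsection{Proof of Theorem \ref{thm:main}}

We first recall a standard fact.

\begin{lem}\label{lem:dec}
Let $K_\infty/K$ be a $\Z_p$-extension and $w$ a finite prime of $K_\infty$.
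Then the inertia group of $w$ in $\Gal(K_\infty/K)$ acts trivially on the decomposition group $X_w \subset X(K_\infty)$.
\end{lem}

\begin{proof}
Extend $w$ to the maximal unramified abelian pro-$p$ extension of $K_\infty$, and consider its decomposition group over $K$.
In this group, $X_w$ and the inertia group are normal subgroups with trivial intersection.
Hence they commute.
\end{proof}

Only finitely many primes of $K_\infty$ are ramified over $K$, and their inertia groups are open.
So Lemma \ref{lem:dec} proves (ii) $\Rightarrow$ (i).

Conversely, let $M$ be generated by $d$ elements and fixed by $\Gamma^{p^n}$.
We may assume $n \geq 1$.
Take $L/K$ and $\Sigma$ from Theorem \ref{thm:reg} with $t > d$, and identify $\Delta$ with $\Gamma/\Gamma^{p^n}$.
The $\Z_p[\Delta]$-module $\Z_p[S_L]$ has a basis $[w_1], \dots, [w_t]$.
Choose generators $m_1, \dots, m_{t-1}$ of $M$ and put $m_t = 0$.
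Then $[w_i] \mapsto (m_i, 1)$ defines a surjection
\[
\Z_p[S_L] \to M \oplus \Z_p
\]
whose second component is the degree.
Let $\cN$ be its kernel, and take $\chi$ as in Theorem \ref{thm:reg}(3).

Let $K_\infty/K$ be the $\Z_p$-extension cut out by $\chi$, and put $L_\infty = LK_\infty$, $G = \Gal(L_\infty/L)$, and $X = X(L_\infty)$.
The extension $L_\infty/L$ is totally ramified at $S_L \cup \Sigma_L$ and unramified elsewhere, and $\Gal(L_\infty/K) = \Delta \times G$.

\begin{prop}\label{prop:X}
We have $X = \sum_{w \in S_L} X_w$.
The group $G$ acts trivially on $X$, and $X \simeq M$ as $\Z_p[\Delta]$-modules.
\end{prop}

\begin{proof}
Let $Y$ be the Galois group over $L$ of the maximal abelian pro-$p$ extension of $L$ that is unramified over $L_\infty$.
As $G$ is procyclic, there is an exact sequence of $\Z_p[\Delta]$-modules
\[
0 \to X_G \to Y \overset{\chi}{\to} \Z_p \to 0.
\]
Apply \eqref{eq:CFT} with $T = \emptyset$ and $T' = S_L \cup \Sigma_L$.
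We obtain $Y$ from that group by killing the kernel of $\chi_w$ on $\wh{\cO_w^\times}$ for each $w \in T'$.
For $w \in \Sigma_L$ this kernel is zero, since $L_w = \Q_p$.
Using Theorem \ref{thm:reg}(2) to eliminate the factors at $\Sigma_L$, we find
\[
Y \simeq \Z_p[S_L]/R_L(\cU_0(L)) \simeq M \oplus \Z_p,
\]
with $\chi$ corresponding to the degree.
Thus $X_G \simeq M$.

Let $M'$ be the quotient of $X_G$ by the images of the $X_w$ for $w \in S_L$.
The image of $X_w$ in $Y$ equals the image of the kernel of $\chi_w$ on $\wh{L_w^\times}$.
So the same computation with $T = S_L$ and $T' = \Sigma_L$ gives
\[
M' \oplus \Z_p \simeq \Z_p[S_L]/R_L(\cU(L)).
\]
Taking $\Delta$-coinvariants, we get $M'_\Delta \oplus \Z_p \simeq \Z_p[S_K]/\Z_p[S_K]^0 \simeq \Z_p$.
Nakayama's lemma now shows that $M' = 0$.
By Lemma \ref{lem:dec}, $\sum_w X_w$ is fixed by $G$, and a second application of Nakayama's lemma shows that it is all of $X$.
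Hence $X = X_G \simeq M$.
\end{proof}

Let $\gamma$ be a topological generator of $\Gamma$, $\delta$ its image in $\Delta$, and $g$ a topological generator of $G$.
Sending $\gamma$ to $(\delta, g)$ identifies $\Gamma$ with a subgroup of index $p^n$ in $\Delta \times G$.
Let $K'$ be its fixed field.
By Proposition \ref{prop:X}, the $\Z_p$-extension $L_\infty/K'$ realizes $M$ and satisfies (ii).

The extension $L/K$ depends only on $n$ and $d$.
The field $K'$ has degree $p^n$ over $K$, and it is ramified only above $p$ and at the primes ramified in $L/K$.
There are finitely many such fields, and Theorem \ref{thm:main} follows.
\qed

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
Take $n = 1$ and let $\Delta$ act trivially on $M$.
We have $p \nmid h_L$, and every ramified prime in $L_\infty/L$ is totally ramified.
By \cite[Lemma 13.18]{Was97}, the $p$-class group of the $m$-th layer is therefore $X/(1 + g + \dots + g^{p^m-1})X$.
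This is $M/p^m M$ by Proposition \ref{prop:X}.
\end{proof}

\section{Construction of the number fields}\label{sec:fields}

\subsection{Extensions ramified at one prime}

\begin{defn}
An admissible field $F$ is \emph{good} if both $\ell_F$ and the localization map to $\bigoplus_{v \in S_F} \cO_v^\times/p$ are injective on $V(F)$.
A cyclic $p$-extension of $F$ is \emph{simple} if the primes in $\ol{S}_F$ split completely in it and it is ramified at exactly one prime $q$, where $q \nmid p$, $\xi(q) \neq 0$, and $\ol{\xi}(q) \neq 0$.
\end{defn}

The field $k$ is good, because $V(k) = 0$ by Lemma \ref{lem:k}.

\begin{lem}\label{lem:good}
Let $F$ be a good field.
\begin{itemize}
\item[(1)]
We have $p \nmid h_F$, and $\ell_F$ maps $V(F)$ isomorphically onto $\F_p[\ol{S}_F]^0$.
\item[(2)]
Every simple extension of $F$ is good.
\item[(3)]
For each $m \geq 1$, there is a simple extension of degree $p^m$ in which all primes in $S_F$ split completely, and one in which they are all inert.
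We can arrange that the ramified prime $q$ satisfies $\kappa(q) \neq 0$ if $m = 1$, and $\kappa(q) = 0$ if $m \geq 2$.
\end{itemize}
\end{lem}

\begin{proof}
(1)
The product formula for $\ol{\xi}$ shows that $\ell_F(V(F)) \subset \F_p[\ol{S}_F]^0$.
Since $\dim V(F) = \# \ol{S}_F - 1 + \dim \Cl(F)[p]$, both claims follow from the injectivity of $\ell_F$.

(2)
Let $F'/F$ be simple and ramified at $q$.
Suppose that a nonzero element of $V(F')$ is a $p$-th power at all primes in $S_{F'}$.
We may take it to be Galois invariant.
By Lemma \ref{lem:descent}(1), it is then an element $x \in V_{\{q\}}(F)$ that is a $p$-th power at all primes in $S_F$.
The product formula for $\xi$ reads $\ord_q(x) \xi(q) = 0$.
So $x \in V(F)$, which contradicts the goodness of $F$.
The same argument applies to $\ol{S}$ and $\ol{\xi}$.

(3)
Let $\Omega/F$ be cut out by $\xi$ and $\ol{\xi}$.
These characters are ramified at different primes, so they identify $\Gal(\Omega/F)$ with $\F_p^2$.
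If $m \geq 2$, then $\Omega \cap F(\mu_{p^m})$ is cut out by $\kappa$.
Thus Lemma \ref{lem:Cheb} applies with $\tau = (1,1)$ if $m = 1$, and with $\tau = (1,-1)$ if $m \geq 2$.
We take $T = S_F \cup \ol{S}_F$ and $\psi = -\epsilon \sum_{v \in S_F} \ord_v$, where $\epsilon \in \{0, 1\}$.
This gives a prime $q$ and a surjection $\cO_q^\times \to \Z/p^m\Z$.
By \eqref{eq:CFT}, this surjection extends to a character, unramified outside $q$, whose components are $\epsilon \ord_v$ on $S_F$ and $0$ on $\ol{S}_F$.
The two values of $\epsilon$ give the two extensions.
\end{proof}

\subsection{Auxiliary fields}\label{ss:aux}

Let $n$ and $t$ be as in Theorem \ref{thm:reg}.
We fix positive integers $e$, $b$, $c$, in this order, such that
\begin{equation}\label{eq:param}
e = tp^n + 1, \qquad p^b > ep^n, \qquad p^c - e \geq p^2(tp^b + e).
\end{equation}
Using Lemma \ref{lem:good}, we choose fields
\[
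k \subset F_0 \subset F_1 \subset F \subset H
\]
as follows; from now on the letter $F$ has this fixed meaning.
\begin{itemize}
\item
$F_0/k$ has degree $t$.
It is a tower of simple extensions of degree $p$, in each of which the $p$-adic primes split and the ramified prime $q$ satisfies $\kappa(q) \neq 0$.
\item
$F/F_0$ is simple of degree $p^{b+c}$, the primes in $S_{F_0}$ are inert in it, and its ramified prime $q_F$ satisfies $\kappa(q_F) = 0$.
The field $F_1$ is determined by $[F_1 : F_0] = p^b$.
\item
$H/F$ is simple of degree $p^n$, and the $p$-adic primes split completely in it.
We write $q_H$ for its ramified prime and put $\Delta = \Gal(H/F)$.
\end{itemize}
The fields $F_0$, $F$, and $H$ are good.
We identify $S_{F_0}$, $S_{F_1}$, and $S_F$, and call this set $S$.
It has $t$ elements.

For $x \in F_0^\times/p$, put $\Log(x) = \sum_{v \in S} \kappa_p(x_v)[v] \in \F_p[S]$, where $x_v$ is the image of $x$ in $F_{0,v}^\times/p = \Q_p^\times/p$.
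We also put
\[
\Pi = W_{S \cup \{q_F\}}(F_0) \subset W_S(F).
\]

\begin{lem}\label{lem:Pi}
The valuations at $S$ give an isomorphism $\Pi \simeq \F_p[S]$, and $\Log(\Pi) = \F_p[S]^0$.
\end{lem}

\begin{proof}
We have $\dim V_S(F_0) = 2t - 1$ and $\# \ol{S}_{F_0} = t$.
Hence $\dim W_S(F_0) \geq t - 1$, and similarly $\dim \Pi \geq t$.
The kernel of $\Pi \to \F_p[S]$ lies in $W(F) = 0$, so the first claim holds.

The product formula for $\kappa$ and the equality $\kappa(q_F) = 0$ show that $\Log(\Pi) \subset \F_p[S]^0$.
It remains to prove that $\Log$ is injective on $W_S(F_0)$.
We prove the corresponding statement for each field in the tower from $k$ to $F_0$.
The space $V_S(k)$ is spanned by $\varpi$, so $W_S(k) = 0$ by Lemma \ref{lem:k}.
Let $E'/E$ be a step of the tower, ramified at $q$.
If the kernel for $E'$ is nonzero, it contains a nonzero invariant element.
This is an element $x \in W_{S \cup \{q\}}(E)$ with $\kappa_v(x) = 0$ for all $v \mid p$.
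The product formula gives $\ord_q(x)\kappa(q) = 0$, so $x$ belongs to the kernel for $E$.
\end{proof}

For $v \in S$, put $A_v = F_{1,v}^\times/p$, and choose a complement $B_v$ of $\Z_p^\times/p$ in $\cO_{F_{1,v}}^\times/p$.
Then
\begin{equation}\label{eq:A}
A_v = (\Q_p^\times/p) \oplus B_v, \qquad \dim B_v = p^b - 1 \geq ep^n.
\end{equation}
If $w \in S_H$ lies above $v$, then $H_w = F_v$, and we put $B_w = B_v$.

Let $P = \F_p[\Delta]^e$, with standard basis $\varepsilon_1, \dots, \varepsilon_e$.
We view it as the $\F_p$-vector space on the set $\{\delta \varepsilon_j\}$, so that its degree zero part $P^0$ is defined.
Let $u_1, \dots, u_r$ represent the $\Delta$-orbits in $\ol{S}_H$; here $r = [F:k] \geq e$.
We write $\loc$ for localization at the primes above $\fp$, and we fix three $\Delta$-homomorphisms.
\begin{itemize}
\item
Let $\pr : \F_p[\ol{S}_H] \to P$ send $[u_i]$ to $\varepsilon_{\min(i,e)}$.
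It is surjective and preserves degrees.
\item
Let $\beta : P \to \bigoplus_{w \in S_H} B_w$ have all its components injective.
It exists by \eqref{eq:A}, because such a homomorphism can be prescribed freely at one $w$ in each orbit.
\item
Let $\Psi : \F_p[\ol{S}_H] \to \bigoplus_{w \in S_H} \cO_w^\times/p$ satisfy $\Psi \circ \ell_H = \loc$ on $V(H)$.
It exists because $\ell_H$ is injective on $V(H)$ and the target is a free, hence injective, $\F_p[\Delta]$-module.
\end{itemize}

\subsection{The fields $K$ and $L$}

\begin{lem}\label{lem:primes}
There are primes $\fq_1, \dots, \fq_e$ of $H$ of degree one, lying above distinct rational primes that are different from $p$ and unramified in $H$, together with surjections $\psi_j : (\cO_H/\fq_j)^\times \to \F_p$ and elements $\alpha_j \in V_{\{\fq_j\}}(H)$ of valuation $1$ at $\fq_j$, such that:
\begin{itemize}
\item[(a)]
$\ell_H(\alpha_j) = [u_j]$ and $\loc(\alpha_j) = \Psi([u_j]) + \beta(\varepsilon_j)$;
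\item[(b)]
for $x \in V(H)$, $\psi_j(x)$ is the coefficient of the $\F_p$-basis vector $\varepsilon_j$ in $\pr(\ell_H(x))$;
\item[(c)]
if $i \neq j$, then $\alpha_i$ is a $p$-th power at $\delta \fq_j$ for all $\delta \in \Delta$;
\item[(d)]
$\sum_j \psi_j(x) = - \sum_{v \in S} \ord_v(x)$ for $x \in V_{S \cup \ol{S}}(F)$.
\end{itemize}
\end{lem}

\begin{proof}
Define linear forms $\psi_j$ on $V(H)$ by (b).
Their sum vanishes on $V(F)$, where it equals the degree of $\ell_F$.
Since $V(H) \cap V_{S \cup \ol{S}}(F) = V(F)$, we can extend the forms to $V_{S \cup \ol{S}}(H)$ so that (d) holds.

Suppose that $\fq_i$ and $\alpha_i$ have been chosen for $i < j$.
Let $T$ consist of the $p$-adic primes of $H$ and the $\delta \fq_i$ with $i < j$.
The elements $\delta \alpha_i$ form a basis of $V_T(H)/V_{S \cup \ol{S}}(H)$, so we may extend $\psi_j$ to $V_T(H)$ by $\psi_j(\delta \alpha_i) = 0$.
Let $\Omega$ be the maximal abelian extension of $H$ of exponent $p$ unramified outside $T$.
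Its Galois group is the quotient of $\bigoplus_{v \in T} \cO_v^\times/p$ by the image of $V(H)$.
If $\fq \notin T$ and $\alpha \in V_{\{\fq\}}(H)$ has valuation $1$ at $\fq$, then the Frobenius of $\fq$ is the class of $-\alpha$.

By Lemma \ref{lem:Cheb} with $m = 1$, we can therefore choose $\fq_j$ so that it induces $\psi_j$ and so that $\alpha_j$, after adding an element of $V(H)$, has any prescribed image in $\bigoplus_{v \in T} \cO_v^\times/p$.
We prescribe (a) at the $p$-adic primes and $0$ at the other primes in $T$.
Then (c) holds for all pairs of indices up to $j$.
\end{proof}

Let $q_j$ be the prime of $F$ below $\fq_j$; the two have the same completion.
By (d) and \eqref{eq:CFT}, there is an $\F_p$-valued character $\eta$ of $F$, unramified outside $q_1, \dots, q_e$, such that
\[
\eta_{q_j} = \psi_j \text{ on units}, \qquad \eta_v = \ord_v \ \ (v \in S), \qquad \eta_v = 0 \ \ (v \in \ol{S}_F).
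\]
Let $K/F$ be the extension cut out by $\eta$, and put $L = KH$.
Both fields are admissible, and we have $\Gal(L/F) = \Delta \times C$, where $\Delta = \Gal(L/K)$ and $C = \Gal(L/H) = \langle \sigma \rangle$ has order $p$.
The primes in $S$ are inert in $K$, so we identify $S_K$ with $S$.
All $p$-adic primes split completely in $L/K$.

The set of primes ramified in $L/H$ is $Q = \{\delta \fq_j\}$.
We identify $\F_p[Q]$ with $P$ by $[\fq_j] = \varepsilon_j$, and define $\Delta$-homomorphisms $\dv, \sym : V_Q(H) \to P$ by
\[
\dv(x) = \sum_{\fq \in Q} \ord_\fq(x) [\fq], \qquad \sym(x) = \sum_{\fq \in Q} \eta_\fq(x) [\fq].
\]
The map $\sym$ vanishes on classes of norms from $L$.
Conditions (a) and (b) give
\begin{align}
\loc &= \Psi \circ \ell_H + \beta \circ \dv && \text{on } V_Q(H), \label{eq:loc} \\
\sym &= \pr \circ \ell_H && \text{on } V(H). \label{eq:sym}
\end{align}

\begin{prop}\label{prop:L}
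The following hold.
\begin{itemize}
\item[(1)]
The class numbers of $L$ and $K$ are prime to $p$.
\item[(2)]
The map $\dv$ induces $W_Q(H) \simeq P^0$, and $W_Q(H) \cap (\sigma - 1)(L^\times/p) = 0$.
\item[(3)]
We have $W(L) = W_Q(H)$.
\end{itemize}
\end{prop}

\begin{proof}
(1)
Chevalley's formula \cite[Chapter 13, Lemma 4.1]{Lan90} states that
\[
\# \Cl(L)^C = \frac{h_H \cdot p^{\# Q - 1}}{[\cO_H^\times : \cO_H^\times \cap \Nm_{L/H} L^\times]}.
\]
By \eqref{eq:sym} and Lemma \ref{lem:good}(1), we have $\sym(V(H)) = P^0$.
So the denominator is divisible by $p^{\# Q - 1}$, and $\Cl(L)^C$ has order prime to $p$.
Hence $p \nmid h_L$.
The primes above $q_H$ are totally ramified in $L/K$, so $h_K$ divides $h_L$.

(2)
Each $x \in V_Q(H)$ is uniquely of the form $y + \sum_j a_j \alpha_j$ with $y \in V(H)$ and $a_j \in \F_p[\Delta]$.
It lies in $W_Q(H)$ exactly when $\ell_H(y) = -\sum_j a_j [u_j]$.
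The first claim thus follows from Lemma \ref{lem:good}(1).

By (c), we have $\sym(\alpha_j) = s_j \varepsilon_j$ for some $s_j \in \F_p[\Delta]$.
The product formula for $\eta$ shows that $s_j$ lies in the augmentation ideal, so $s_j - 1$ is a unit.
For $x \in W_Q(H)$ written as above, \eqref{eq:sym} gives
\[
\sym(x) = \sum_j a_j (s_j - 1) \varepsilon_j.
\]
Hence $\sym$ is injective on $W_Q(H)$, and Lemma \ref{lem:descent}(2) gives the second claim.

(3)
We have $W(L)^C = W_Q(H)$.
By (2), the $C$-module $(\sigma - 1)W(L)$ has no nonzero invariant element, so it is zero.
\end{proof}

For each $1 \leq j \leq e$, choose one prime of $K$ that lies above the same prime of $F$ as $u_j$.
We define $\Sigma$ by removing these $e$ primes from $\ol{S}_K$.

\begin{cor}\label{cor:Sigma}
The map $\Z_p \otimes \cO_L^\times \to \prod_{w \in \Sigma_L} \wh{\cO_w^\times}$ is surjective, and so is the corresponding map for $K$.
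Moreover, $\cU_0(L)/p\,\cU_0(L) = W(L) \simeq P^0$.
\end{cor}

\begin{proof}
Consider the sequence
\[
0 \to W(L) \to V(L) \overset{\ell_L}{\to} \F_p[\ol{S}_L] \to P \to 0,
\]
in which the last map is the projection to $\F_p[\ol{S}_H]$ followed by $\pr$.
By \eqref{eq:sym}, the image in $P$ of $x \in V(L)$ is $\sym(\Nm_{L/H} x) = 0$.
Proposition \ref{prop:L} gives $\dim V(L) = \# \ol{S}_L - 1$ and $\dim W(L) = \dim P - 1$, so the sequence is exact.
The primes in $\ol{S}_L \setminus \Sigma_L$ map bijectively to an $\F_p$-basis of $P$.
Therefore $V(L) \to \F_p[\Sigma_L]$ is surjective with kernel $W(L)$.
This is the reduction modulo $p$ of the map in the statement, whose target is $\Z_p$-free.
The claims for $L$ follow, and we obtain the claim for $K$ by taking norms.
\end{proof}

We have now established (1) and (2) of Theorem \ref{thm:reg}.

\subsection{Key proposition}

The weight $\wt(y)$ of a vector $y$ is the number of its nonzero coordinates.
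We put $A = \bigoplus_{v \in S} A_v \subset \bigoplus_{v \in S} K_v^\times/p$ and
\[
\cV = \{ x \in V(K) \mid \loc(x) \in A \}.
\]
The point of the next proposition is that its first bound does not involve $c$.

\begin{prop}\label{prop:weight}
We have $\dim \cV \leq p(tp^b + e)$.
If $x \in \cV$ and $\ell_K(x) \neq 0$, then $\wt(\ell_K(x)) \geq p^c$.
\end{prop}

\begin{proof}
The space $\cV$ is stable under $C = \Gal(K/F)$.
We first consider an element $x$ of $\cV^C \subset V_{\{q_1, \dots, q_e\}}(F) \subset V_Q(H)$.

The vector $\ell_H(x)$ is $\Delta$-invariant.
Since $n \geq 1$, it has degree zero, so it equals $\ell_H(z)$ for a unique $z \in V(H)$.
Then $z$ is $\Delta$-invariant, that is, $z \in V_{\{q_H\}}(F)$.
By \eqref{eq:loc} we have $\loc(z) = \loc(x) - \beta(\dv x)$, so the image of $z$ in $F_v^\times/p$ lies in $A_v$ for each $v \in S$.
Since $p$ divides $[F_v : F_{1,v}]$, the component $\xi_v$ of the character $\xi$ of $F$ vanishes on $A_v$.
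The product formula then gives $\ord_{q_H}(z) \xi(q_H) = 0$, so $z \in V(F)$.

The group $\Gal(F/F_1)$ fixes each $v \in S$ and acts trivially on $A_v$.
As $F$ is good, it fixes $z$, and hence also $\ell_F(z) = \ell_F(x)$.
Its orbits in $\ol{S}_F$ have $p^c$ elements.
Thus
\begin{equation}\label{eq:inv}
\ell_F(x) = 0 \quad \text{or} \quad \wt(\ell_F(x)) \geq p^c \qquad (x \in \cV^C).
\end{equation}
Goodness of $F$ also shows that $x$ is determined by $\loc(z)$ and by its valuations at $q_1, \dots, q_e$.
Since $\loc(z)$ lies in the unit part of $A$, which has dimension $tp^b$, we get $\dim \cV^C \leq tp^b + e$.
The first claim follows because $(\sigma - 1)^p = 0$ on $\cV$.

Now let $x \in \cV$ satisfy $\ell_K(x) \neq 0$.
Take the largest $i$ such that $x' = (\sigma - 1)^i x$ is nonzero; then $x' \in \cV^C$.
If $\ell_F(x') = 0$, then $i \geq 1$ and $x' \in W_Q(H)$, which contradicts Proposition \ref{prop:L}(2).
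So $\wt(\ell_F(x')) \geq p^c$ by \eqref{eq:inv}.
Every prime in the support of $\ell_F(x')$ lies below a prime in the support of $\ell_K(x)$, and the second claim follows.
\end{proof}

\section{Construction of the character}\label{sec:char}

\subsection{Linear forms without zeros}

\begin{lem}\label{lem:nz}
Let $Z$ be a finite $\F_p$-vector space, $A \subset Z$ a subspace, and $(z_v)_{v \in \Sigma}$ a finite family in $Z$.
Put
\[
\cC = \Big\{ y \in \F_p^\Sigma \ \Big|\ \sum_v y_v z_v \in A \Big\}.
\]
Suppose that every nonzero element of $\cC$ has weight at least $D$, and that $\# \cC \leq 2^D$.
Then every linear form $f$ on $A$ extends to a linear form on $Z$ that is nonzero at every $z_v$.
\end{lem}

\begin{proof}
For $y \in \cC$, write $f(y) = f(\sum_v y_v z_v)$.
An extension with prescribed values $a_v$ at the $z_v$ exists if and only if $\sum_v y_v a_v = f(y)$ for all $y \in \cC$.
Let $\zeta$ be a primitive complex $p$-th root of unity.
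By orthogonality of characters, the proportion of $(a_v) \in (\F_p^\times)^\Sigma$ with this property is
\[
\frac{1}{\# \cC} \sum_{y \in \cC} \zeta^{-f(y)} \Big( \frac{-1}{p-1} \Big)^{\wt(y)}.
\]
As $p \geq 3$, the sum is at least $1 - (\# \cC - 1) 2^{-D} > 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

It remains to prove (3).
Let $\cN \subset \Z_p[S_L]^0$ be a $\Z_p[\Delta]$-submodule.

By Corollary \ref{cor:Sigma}, $\cU(K)/p\,\cU(K)$ is the space of elements of $V_S(K)$ that are $p$-th powers at $\Sigma$.
It therefore contains $\Pi$.
We lift a basis of $\Pi$ to elements $\pi_1, \dots, \pi_t$ of $\cU(K)$.
By Lemma \ref{lem:Pi}, their valuation vectors form a basis of $\Z_p[S]$, so
\begin{equation}\label{eq:UK}
\cU(K) = \cU_0(K) \oplus \Z_p \pi_1 \oplus \dots \oplus \Z_p \pi_t.
\end{equation}

\begin{lem}\label{lem:rho}
There is a surjective $\Z_p[\Delta]$-homomorphism $\rho : \cU_0(L) \to \cN$.
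We also have $\Nm_{L/K} \cU(L) = \cU(K)$.
\end{lem}

\begin{proof}
Dropping the last coordinate maps $P^0$ onto $\F_p[\Delta]^{e-1}$.
By Corollary \ref{cor:Sigma}, we get a surjection $\cU_0(L) \to \F_p[\Delta]^{e-1}$.
Since $\cU_0(L)$ is $\Z_p$-free, Frobenius reciprocity lets us lift it to a $\Delta$-homomorphism to $\Z_p[\Delta]^{e-1}$, and the lift is surjective by Nakayama's lemma.
The module $\cN$ is generated by $tp^n = e - 1$ elements, even over $\Z_p$.
This gives $\rho$.

By Corollary \ref{cor:Sigma}, $\cU_0(K)$ has rank $(\# \ol{S}_K - 1) - \# \Sigma = e - 1$.
The norms of the elements $\varepsilon_j - \varepsilon_e \in P^0$ $(j < e)$ are linearly independent.
Hence $\Nm_{L/K} \cU_0(L)$ maps onto $\cU_0(K)/p\,\cU_0(K)$, and so equals $\cU_0(K)$.
Finally, the valuation map $\cU(L) \to \Z_p[S_L]$ is surjective by Proposition \ref{prop:L}(1) and Corollary \ref{cor:Sigma}.
So $\Nm_{L/K} \cU(L)$ maps onto $\Z_p[S]$, which proves the second claim.
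\end{proof}

Put $J = \bigoplus_{v \in S} \wh{K_v^\times}$, a free $\Z_p$-module of finite rank.
By \eqref{eq:CFT} and Corollary \ref{cor:Sigma}, a homomorphism $J \to \Z_p$ that vanishes on $\loc(\cU(K))$ extends uniquely to a character of $K$ unramified outside $S \cup \Sigma$.
We construct such a homomorphism, first modulo $p$.

For each $v \in S$, choose a prime $w_v$ of $L$ above it.
Let $\iota_v : \cU_0(L) \to \wh{K_v^\times}$ be the localization at $w_v$, and let $\rho_v(x)$ be the coefficient of $[w_v]$ in $\rho(x)$.
By \eqref{eq:loc} and Proposition \ref{prop:L}, the reduction of $\iota_v$ modulo $p$ is a component of $\beta \circ \dv$ on $W(L)$.
It is therefore injective, with image in $B_v$.
In view of \eqref{eq:A}, there is a linear form $f_v$ on $A_v$ such that
\begin{equation}\label{eq:f}
f_v \circ \iota_v = \rho_v \bmod p, \qquad f_v = \kappa_p \ \text{ on } \Q_p^\times/p.
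\end{equation}
Let $f = \sum_v f_v$, a linear form on $A$.
By Lemma \ref{lem:Pi}, it vanishes on $\loc(\Pi)$.

For each $v \in \Sigma$, Corollary \ref{cor:Sigma} provides $x_v \in V(K)$ such that the $\Sigma$-part of $\ell_K(x_v)$ is $[v]$.
We apply Lemma \ref{lem:nz} with $Z = J/pJ$, $z_v = \loc(x_v)$, and $D = p^c - e$.
The map $y \mapsto \sum_v y_v x_v$ embeds $\cC$ into $\cV$.
Since $\Sigma$ omits only $e$ primes of $\ol{S}_K$, Proposition \ref{prop:weight} shows that the nonzero elements of $\cC$ have weight at least $D$.
Together with \eqref{eq:param}, it also gives
\[
\# \cC \leq p^{p(tp^b + e)} \leq 2^{p^2(tp^b + e)} \leq 2^D.
\]
So we can extend $f$ to $J/pJ$ in such a way that
\begin{equation}\label{eq:nz}
f(\loc(x_v)) \neq 0 \qquad (v \in \Sigma).
\end{equation}

Next we lift $f$ to $\Z_p$.
Consider the homomorphism
\[
\bigoplus_{v \in S} \cU_0(L) \oplus \bigoplus_{i=1}^t \Z_p \pi_i \to J
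\]
given by the $\iota_v$ and by $\loc$.
Modulo $p$, it embeds the first sum into $\bigoplus_v B_v$ and, by Lemma \ref{lem:Pi}, the second sum into $\bigoplus_v \Q_p^\times/p$.
It is thus a split injection of $\Z_p$-modules.
Consequently $f$ lifts to a homomorphism $\chi = \sum_{v \in S} \chi_v : J \to \Z_p$ with
\[
\chi_v \circ \iota_v = \rho_v \quad (v \in S), \qquad \chi(\loc(\pi_i)) = 0 \quad (1 \leq i \leq t).
\]
If $x \in \cU_0(K)$, then $\rho(x)$ is $\Delta$-invariant and has degree zero.
This means that $p^n \sum_v \rho_v(x) = 0$, so $\chi(\loc(x)) = 0$.
By \eqref{eq:UK}, $\chi$ vanishes on $\loc(\cU(K))$.
It therefore defines a character of $K$ unramified outside $S \cup \Sigma$.

We check that this character has the required properties.
For $v \in S$, \eqref{eq:f} shows that $\chi_v(1+p)$ is a unit.
For $v \in \Sigma$, the product formula and \eqref{eq:nz} give
\[
\chi_v(x_v) \equiv - f(\loc(x_v)) \not\equiv 0 \bmod p.
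\]
In both cases $\chi_v(\cO_v^\times) = \Z_p$.

On $\cU_0(L)$, the $\Delta$-homomorphisms $R_L$ and $\rho$ have the same coefficient at each $w_v$.
They are therefore equal, and $R_L(\cU_0(L)) = \cN$.

Finally, the product formula shows that $R_K(\cU(K)) \subset \Z_p[S]^0$.
By \eqref{eq:f} and Lemma \ref{lem:Pi}, the reductions of the $R_K(\pi_i)$ modulo $p$ span $\Log(\Pi) = \F_p[S]^0$.
Hence Lemma \ref{lem:rho} and Nakayama's lemma give
\[
R_K(\Nm_{L/K} \cU(L)) = R_K(\cU(K)) = \Z_p[S]^0.
\]
This proves Theorem \ref{thm:reg}, and with it Theorem \ref{thm:main}.
\qed

\begin{thebibliography}{99}

\bibitem{CK81}
J.~E. Carroll and H.~Kisilevsky.
On Iwasawa's $\lambda$-invariant for certain $\Z_l$-extensions.
\emph{Acta Arith.}, 40:1--8, 1981.

\bibitem{FOO06}
S.~Fujii, Y.~Ohgi, and M.~Ozaki.
Construction of $\Z_p$-extensions with prescribed Iwasawa $\lambda$-invariants.
\emph{J. Number Theory}, 118:200--207, 2006.

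\bibitem{GM98}
G.~Gras and A.~Munnier.
Extensions cycliques $T$-totalement ramifi\'ees.
\emph{Publ. Math. Besan\c{c}on}, 1998.

\bibitem{Gre73a}
R.~Greenberg.
The Iwasawa invariants of $\Gamma$-extensions of a fixed number field.
\emph{Amer. J. Math.}, 95:204--214, 1973.

\bibitem{Gre73b}
R.~Greenberg.
On a certain $l$-adic representation.
\emph{Invent. Math.}, 21:117--124, 1973.

\bibitem{Gro81}
B.~H. Gross.
$p$-adic $L$-series at $s = 0$.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 28:979--994, 1981.

\bibitem{HMR24}
F.~Hajir, C.~Maire, and R.~Ramakrishna.
On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups.
\emph{Algebra Number Theory}, 18:771--786, 2024.

\bibitem{HR63}
A.~Heller and I.~Reiner.
Representations of cyclic groups in rings of integers, II.
\emph{Ann. of Math. (2)}, 77:318--328, 1963.

\bibitem{Iwa73}
K.~Iwasawa.
On $\Z_l$-extensions of algebraic number fields.
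\emph{Ann. of Math. (2)}, 98:246--326, 1973.

\bibitem{Kis83}
H.~Kisilevsky.
Some non-semi-simple Iwasawa modules.
\emph{Compositio Math.}, 49:399--404, 1983.

\bibitem{Lan90}
S.~Lang.
\emph{Cyclotomic fields I and II}.
Graduate Texts in Mathematics 121. Springer, second edition, 1990.

\bibitem{Oza04}
M.~Ozaki.
Construction of $\Z_p$-extensions with prescribed Iwasawa modules.
\emph{J. Math. Soc. Japan}, 56:787--801, 2004.

\bibitem{Oza11}
M.~Ozaki.
Construction of maximal unramified $p$-extensions with prescribed Galois groups.
\emph{Invent. Math.}, 183:649--680, 2011.

\bibitem{Was97}
L.~C. Washington.
\emph{Introduction to cyclotomic fields}.
Graduate Texts in Mathematics 83. Springer, second edition, 1997.

\end{thebibliography}

\end{document}
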